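\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,mathtools,dsfont,booktabs,mathrsfs,cite,geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage{cleveref}
\DeclareMathOperator{\tr}{tr}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Z}[1]{\mathds{Z}_{#1}}
\newcommand{\rep}[1]{\boldsymbol{#1}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\W}{\mathscr{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\sffamily\bfseries Universal Quasi--Eclectic Completions\\[3pt] of Modular Flavor Models}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The predictions of modular flavor models rest on a minimal K\"ahler potential,
which modular invariance does not enforce. Eclectic and quasi--eclectic groups
enforce it in particular models, and only up to unknown terms of the order of
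the squared Yukawa couplings. We remove both restrictions. For every flavonless
supersymmetric model with integer weights and any finite modular group, we
construct a quasi--eclectic completion, including its vacuum. Its superpotential
reduces to that of the given model to all orders. Its most general K\"ahler
potential is equivalent to the minimal one up to $\Ord(\eps^2)$, where $\eps$ is
a ratio of scales unrelated to any Yukawa coupling, even that of the top quark.
We also compute the one--loop threshold. In Feruglio's model the unknown
tree--level terms can be lowered to $10^{-6}$ at both small and large
$\tan\beta$.
\end{abstract}

\section{Introduction}

Modular flavor symmetries~\cite{Feruglio} describe fermion masses and mixing
with remarkably few parameters; see \cite{Review} for a review. Six real numbers
can suffice for the twelve observables of the lepton sector~\cite{DLY}.

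How much of this economy follows from the symmetry? The superpotential does, but
the kinetic terms do not. Modular invariance admits unsuppressed
flavor--dependent terms in the K\"ahler potential, and these change the
predictions at order one~\cite{CRR}.

The known remedy is a linearly realized, or traditional, flavor group. It can be
combined with the modular group into an eclectic
group~\cite{Eclectic,Lessons}, or into a direct product that is broken to its
diagonal subgroup. The latter is the quasi--eclectic scheme of Chen et
al.~\cite{QE}, who applied it to one $A_4$ model. There the unknown corrections
are at least of order $y_\tau^2$, and control is lost at large $\tan\beta$.
Later eclectic models~\cite{Baur,DKLLL,LiDing,LiLuDing} fit the data, but their
superpotentials are dictated by the eclectic group, and their K\"ahler
corrections are again governed by the flavons that generate the Yukawa
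couplings. In the recent flavonless formulation~\cite{FM}, nonuniversal kinetic
terms are unsuppressed and enter the fit. As far as we know, no construction
protects the predictions of an arbitrary given modular model.

The aim of this paper is to provide one. We start from any model of the class
defined in \Cref{sec:seed}, which we call the seed, with finite modular group
$G$. We embed it in an effective theory with cut--off $\Lambda$ and symmetry
\begin{equation}\label{eq:group}
 G_\mathrm{traditional}\times\mathrm{SL}(2,\Z{})\;,\qquad
 G_\mathrm{traditional}=G\times\Z{18}\times\Z2\times\Z4^R\;.
\end{equation}
The new fields are gauge singlets and vector--like Higgs doublets, with masses
of order $v=\eps\Lambda$. We allow all invariant terms in the superpotential and
in the K\"ahler potential. For generic couplings and small $\eps$ there is a
supersymmetric vacuum in which all new fields are massive, and the following
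statements hold.
\begin{enumerate}
\item[(A)] To all orders in $\eps$, the holomorphic Yukawa couplings, Majorana
masses and Weinberg operator have the form they have in the seed.
\item[(B)] Any values of the Yukawa couplings of the seed are obtained with
fundamental couplings that stay finite as $\eps\to0$.
\item[(C)] At tree level the matter metric is equivalent to the minimal one up
to $\Ord(\eps^2)$, with a coefficient independent of the Yukawa couplings.
\item[(D)] For $\eps\to0$ the one--loop threshold is given by
\Cref{eq:threshold}. It depends only on the physical masses and couplings of
the doublets. For a common messenger mass it just fixes the scale at which the
usual running starts.
\end{enumerate}

Several of our tools come from traditional model building. Heavy Higgs doublets
have long served as flavor messengers~\cite{RRR,CLPZ,VarzielasRoss}, and
\cite{CLPZ} points out that they do not induce tree--level mixing among the
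matter fields. It is also known that the messenger sector affects kinetic
terms~\cite{AKM} and can improve predictivity~\cite{VarzielasMerlo}. The
diagonal breaking follows \cite{QE,VKZ}, and we use driving fields~\cite{AF} and
the $\Z4^R$ symmetry of \cite{Z4R}. What we add is a construction, with a vacuum,
that works for every seed, together with the derivation of (A)--(D).

\section{Modular models and their kinetic terms}

\subsection{Seed models}
\label{sec:seed}

We work in rigid $\mathcal N=1$ supersymmetry and treat the modulus $\tau$ as a
background. A seed contains some or all of the species $Q,U^c,D^c,L,E^c,N^c$,
with at most three generations each, and modular invariant Higgs fields
$H_{u,d}$. It has no flavons. The matter fields form multiplets
\begin{equation}\label{eq:seedtrafo}
 \Phi_A\xmapsto{~\gamma~}(c\tau+d)^{k_A}\rho_A(\gamma)\,\Phi_A\;,\qquad
 \gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}(2,\Z{})\;.
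\end{equation}
Here $k_A\in\Z{}$, and $\rho_A$ is an irreducible unitary representation of a
finite quotient $G$ of $\mathrm{SL}(2,\Z{})$. We use the same letter for
$\gamma$ and its image in $G$.

A \emph{block} $\alpha=(A,B)$ is a pair of multiplets that can share a Yukawa
coupling, a Majorana mass or a Weinberg operator. Its coupling $Y_\alpha(\tau)$
lies in the finite--dimensional space $\M_\alpha$ of holomorphic modular forms
of weight $k_\alpha:=-k_A-k_B$ with values in $(\rho_A\otimes\rho_B)^*$,
symmetrized if $A=B$ (cf.~\cite{VVMF}). The parameters of the seed are $\tau$
and the coordinates on the spaces $\M_\alpha$. We drop blocks with
$\M_\alpha=0$. We denote by $\rho_\alpha$ the sum of those isotypic components
of $(\rho_A\otimes\rho_B)^*$ in which some element of $\M_\alpha$ is nonzero.

The components of such forms are modular forms for a subgroup of finite index,
regular at the cusps. We will use two standard consequences: forms of negative
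weight vanish, and forms of weight zero are constant.

The predictions of the seed are derived from
\begin{equation}\label{eq:Kmin}
 K_\mathrm{min}=\sum_A(-\I\tau+\I\bar\tau)^{k_A}\,\Phi_A^\dagger\Phi_A
 +H_u^\dagger H_u+H_d^\dagger H_d\;.
\end{equation}
Suppose that, at a given $\tau$, the coefficients in \eqref{eq:Kmin} are
replaced by arbitrary positive numbers. After canonical normalization each
$Y_\alpha$ is merely multiplied by a positive number, so the set of predictions
at this $\tau$ is unchanged. We call such a metric \emph{equivalent to the
minimal one}. The harmful terms are those that split a multiplet or mix
different multiplets.

\subsection{A limit on what symmetries can do}
\label{sec:floor}

Consider a theory in which the Yukawa couplings of the light Higgs field are
present at the cut--off,
$\W\supset H_d\,(E^c)^TY(\tau,\phi/\Lambda)\,L$, where $\phi$ denotes possible
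flavons. Under every symmetry, $YL$ transforms in the dual representation of
$H_dE^c$, up to a phase. Its norm with respect to the inverse metrics of $E^c$
and $H_d$ is therefore invariant. In terms of canonical fields,
\begin{equation}\label{eq:floor}
 K\supset C\,L^\dagger y_e^\dagger y_e\,L
\end{equation}
is always allowed, with an unknown coefficient $C$. This is the spurion argument
of minimal flavor violation~\cite{MFV}.

Hence no choice of group lowers the uncertainty of order $y_\tau^2$ found in
\cite{QE}, and for quarks the uncertainty is of order $y_t^2$. To do better, the
Yukawa couplings must be assembled well below the cut--off, where $C$ can be
computed.

\section{A universal quasi--eclectic completion}

\subsection{Symmetries and representations}

The matter multiplets keep their modular weights, but $\rho_A$ now refers to the
traditional copy of $G$ in \eqref{eq:group}. The multiplets of each species
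receive distinct $\Z{18}$ charges $q_A$ from the sets
\begin{equation}\label{eq:charges}
 L,Q:\ \{0,1,2\}\;,\qquad E^c,N^c:\ \{1,4,7\}\;,\qquad
 U^c,D^c:\ \{10,13,16\}\;.
\end{equation}
We set $q_\alpha:=-q_A-q_B$. The sums $q_A+q_B$ run without repetition through
$1,\dots,9$ for a leptonic Yukawa matrix and through $10,\dots,18$ for a quark
Yukawa matrix. Different Yukawa blocks of the same Higgs field thus have
different charges. The sum of two $N^c$ charges is $2$ modulo $3$, which forbids
bare Majorana masses.

For each Yukawa block we add a multiplet $\Sigma_\alpha$ with the gauge quantum
numbers of the corresponding Higgs field, and a vector--like partner
$\Sigma^c_\alpha$. For each block of any kind we add a matrix--valued flavon
$\chi_\alpha$. The quantum numbers are given in \Cref{tab:fields}.

\begin{table}[htb]
\centering
$\begin{array}{l*{6}{c}}
\toprule
 &\Phi_A&H_{u,d}&\Sigma_\alpha&\Sigma_\alpha^c&\chi_\alpha&\sigma\\
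\midrule
 G\text{ (traditional)}&\rho_A&\rep1&\rho_\alpha&\rho_\alpha^*&\rho_\alpha&\rep1\\
 \Z{18}&q_A&0&q_\alpha&-q_\alpha&q_\alpha&0\\
 \Z2&+&-&+&+&-&-\\
 \Z4^R&1&0&0&2&0&0\\
\midrule
 G\text{ (modular)}&\rep1&\rep1&\rep1&\rep1&\rho_\alpha^*&\rep1\\
 \text{modular weight}&k_A&0&k_\alpha&-k_\alpha&0&0\\
\bottomrule
\end{array}$
\caption{Fields of the completion. The superpotential has $R$ charge 2 and
weight 0. The fields $x$, $z$ and $X$ are described in the text.}
\label{tab:fields}
\end{table}

The alignment uses further flavons $\sigma$, $x_g$ with $g\in G$, and $z_j$ with
$j\in\Z{18}$. Under $(h,l)\in G\times\Z{18}$ and a modular transformation
$\gamma$,
\begin{equation}\label{eq:flavontrafo}
 x_g\mapsto x_{h^{-1}g\gamma}\;,\qquad z_j\mapsto z_{j-l}\;,\qquad
 \chi_\alpha\mapsto\omega^{lq_\alpha}\rho_\alpha(h)\,\chi_\alpha\,
 \rho_\alpha(\gamma)^{-1}\;,
\end{equation}
where $\omega=\mathrm e^{2\pi\I/18}$. All flavons $\phi=(\sigma,x,z,\chi)$ are
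$\Z2$ odd and have vanishing weight and $R$ charge. The driving fields $X$
transform in the dual representation of $\phi$, except that they are $\Z2$ even
and have $R$ charge 2.

The renormalizable superpotential reads
\begin{equation}\label{eq:W}
 \W=\sum_{\text{Yukawa }\alpha}\Bigl[(\Phi_A\Phi_B)\cdot\lambda_\alpha\Sigma_\alpha
 +\Sigma^c_\alpha\cdot M_\alpha\Sigma_\alpha
 +\Sigma^c_\alpha\cdot\chi_\alpha\widetilde Y_\alpha(\tau)\,H\Bigr]
 +X\cdot F(\phi)+\dots
\end{equation}
Here $H$ is $H_u$ or $H_d$, $\widetilde Y_\alpha\in\M_\alpha$, and the constant
matrices $\lambda_\alpha$ and $M_\alpha$ commute with $\rho_\alpha$. The
function $F$ is the sum of a homogeneous quadratic term and a constant. The dots
stand for terms of the types $\Sigma^c\phi H$, $X^3$, and $X$ times two Higgs or
messenger doublets. The charges exclude everything else. In particular, the
first term is the only renormalizable superpotential coupling of matter.

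Our power counting is as follows. The constant in $F$ is of order $v^2$, and the
$M_\alpha$ are invertible and of order $v$. These are superpotential parameters,
so $v\ll\Lambda$ is radiatively stable. All higher--dimensional operators in
$\W$ and $K$, up to an arbitrary finite order, are suppressed by $\Lambda$.
Their coefficients are arbitrary, and are held fixed as $\eps=v/\Lambda\to0$.
They are modular forms in $\W$, and covariant functions of $\tau$ and $\bar\tau$
in $K$.

\subsection{Diagonal breaking}

A simple covariant choice of the $F$--term equations $F(\phi)=0$ is
\begin{subequations}\label{eq:Fref}
\begin{align}
 &\sigma^2-v^2=0\;,\qquad x_g(x_g-\sigma)=0\;,\qquad z_j(z_j-\sigma)=0\;,\\
 &\sigma\chi_\alpha-\Bigl(\sum_j\omega^{jq_\alpha}z_j\Bigr)
 \Bigl(\sum_g\rho_\alpha(g)\,x_g\Bigr)=0\;.
\end{align}
\end{subequations}
They are solved by the vacuum expectation values (VEVs)
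\begin{equation}\label{eq:VEVref}
 \vev\sigma=v\;,\qquad\vev{x_g}=v\,\delta_{g,e}\;,\qquad
 \vev{z_j}=v\,\delta_{j,0}\;,\qquad\vev{\chi_\alpha}=v\,\mathds 1\;.
\end{equation}
These VEVs are invariant if each $\gamma$ is accompanied by $h=\gamma$ and
$l=0$. This diagonal modular group acts on the matter fields exactly as in
\eqref{eq:seedtrafo}.

The special coefficients in \eqref{eq:Fref} are not needed. We prove in
\Cref{app:general} that, for generic coefficients and in the presence of all
higher--order terms, there is a vacuum with the following properties. All
flavons and driving fields are massive. The VEVs are of order $v$, independent
of $\tau$, and exactly invariant under the diagonal group. Each
$\vev{\chi_\alpha}$ is invertible.

\subsection{Yukawa couplings}
\label{sec:Yukawa}

Let us insert the flavon VEVs into the full superpotential. Because of $\Z4^R$,
every doublet mass term pairs a $\Sigma^c$ with a $\Sigma$ or an $H$. For each
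of the two Higgs types, the mass terms and the couplings to matter are therefore
\begin{equation}\label{eq:Wfull}
 \W\supset\Sigma^c\cdot\bigl[\mathsf M(\tau)\,\Sigma+\mathsf m(\tau)\,H\bigr]
 +(\Phi\Phi')\cdot\bigl[\lambda(\tau)\,\Sigma+\lambda_0(\tau)\,H\bigr]\;.
\end{equation}
The VEVs are constant and preserve the diagonal group. Hence all four
coefficients are holomorphic modular forms for that group.

The entry $\mathsf M_{\alpha\beta}$ has weight $k_\alpha-k_\beta$. It vanishes
for $k_\alpha<k_\beta$ and is constant for $k_\alpha=k_\beta$. Ordered by
weight, $\mathsf M$ is thus block triangular with constant diagonal blocks, and
$\det\mathsf M$ does not depend on $\tau$. The determinant is nonzero for small
$\eps$, since $\mathsf M=\bigoplus_\alpha M_\alpha+\Ord(\eps v)$. By Cramer's
rule $\mathsf M^{-1}$ has no poles, either in the upper half--plane or at the
cusp.

Exactly one doublet $\widehat H$ of each type is massless. It lies along
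\begin{equation}\label{eq:null}
 (H,\Sigma)=\bigl(1,\,-\mathsf M^{-1}\mathsf m\bigr)\,\widehat H\;.
\end{equation}
This direction does not depend on $K$, and $\widehat H$ is modular invariant.
Its Yukawa coupling is
\begin{equation}\label{eq:Yeff}
 Y(\tau)=\lambda_0-\lambda\,\mathsf M^{-1}\mathsf m\;.
\end{equation}
Each block of $Y$ is holomorphic, regular at the cusp and covariant under
\eqref{eq:seedtrafo}. It therefore lies in $\M_\alpha$. Higher--order terms can
shift the parameters of the seed, but cannot add any. This proves (A) for the
Yukawa couplings.

To prove (B), we normalize the fields canonically at $\eps=0$ and at the given
$\tau$. We will see in \Cref{sec:kinetic} that this preserves the form of
\eqref{eq:W}. Let $y_\alpha\in\M_\alpha$ be the desired couplings of one Higgs
field, and let $\|y\|^2$ be the sum of the squared moduli of all their entries
at that $\tau$. For any $\xi>0$ we choose
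\begin{equation}
 M_\alpha=M\,\mathds1\;,\qquad\lambda_\alpha=\lambda\,\mathds1\;,\qquad
 \widetilde Y_\alpha=-\xi M\vev{\chi_\alpha}^{-1}y_\alpha\;,
\end{equation}
and set the other contributions to \eqref{eq:Wfull} to zero. Since
$\vev{\chi_\alpha}$ commutes with $\rho_\alpha$, we have
$\widetilde Y_\alpha\in\M_\alpha$ as required. Now $Y=\lambda\xi y$, and the
vector \eqref{eq:null} has squared norm $1+\xi^2\|y\|^2+\Ord(\eps)$. The
normalized coupling is $y$ if
\begin{equation}\label{eq:lambda}
 \lambda=\frac{\|y\|}{\sin\theta}+\Ord(\eps)\;,\qquad\tan\theta:=\xi\,\|y\|\;.
\end{equation}
For instance, $\theta=\pi/4$ requires $\lambda\simeq\sqrt2\,\|y\|$. The Yukawa
couplings are set by $v/M$ rather than by $v/\Lambda$, which proves (B).

\subsection{Majorana masses and Weinberg operator}

The Majorana masses are obtained by inserting the VEVs into $\W$. For the
Weinberg operator one also inserts \eqref{eq:null}. No further Weinberg operator
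arises from exchanging the new fields, since they are even under matter parity
and none has the gauge charges of $LL$. Both couplings are again holomorphic,
regular at the cusp and covariant. This completes the proof of (A).

Every element of the corresponding spaces $\M_\alpha$ can be generated, through
\begin{equation}
 \W\supset\frac{\sigma}{\Lambda}(N^c_AN^c_B)\cdot\chi_\alpha\widetilde Y_\alpha
 \qquad\text{and}\qquad
 \W\supset\frac{\sigma}{\Lambda^3}(L_AH_u\,L_BH_u)\cdot\chi_\alpha\widetilde Y_\alpha\;.
\end{equation}
The right--handed neutrino masses are of order $\eps^2\Lambda$, below the
messenger scale.\footnote{As in any seesaw model, K\"ahler terms
$N^{c\dagger}L\widehat H_u/\Lambda$ shift the neutrino Yukawa couplings by an
amount of order $M_N/\Lambda$. Here this additive shift is $\Ord(\eps^2)$. If a
seesaw seed omits an allowed Weinberg operator because $M_N\ll\Lambda$, the same
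approximation is to be made in the completion.}

\subsection{Kinetic terms}
\label{sec:kinetic}

At $\eps=0$ the metric may depend on $\tau$ and $\bar\tau$ in any covariant way.
However, $G_\mathrm{traditional}$ does not act on $\tau$, so the metric commutes
with it at every point. The charges \eqref{eq:charges} forbid mixing between
matter multiplets. By Schur's lemma, the metric of $\Phi_A$ is a positive number
$Z_A(\tau,\bar\tau)$ times the unit matrix.

Likewise, $H$, the $\Sigma_\alpha$ and the $\Sigma^c_\alpha$ do not mix, and
their metrics commute with $G$. At a given $\tau$, all these fields can thus be
normalized by constant matrices that commute with the entire symmetry group.
This only redefines $\lambda_\alpha$, $M_\alpha$ and $\widetilde Y_\alpha$. The
metric of the flavons is not constrained in this way, but it does not enter
$F(\phi)=0$.

Matter bilinears with one flavon are forbidden by $\Z2$. In the vacuum, we
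therefore have
\begin{equation}\label{eq:Kmatter}
 K_\mathrm{matter}=\sum_{A,B}\sqrt{Z_AZ_B}\;\Phi_A^\dagger
 (\mathds1+\Delta)_{AB}\,\Phi_B\;,\qquad
 \delta:=\|\ln(\mathds1+\Delta)\|\le C\,\eps^2\;.
\end{equation}
The constant $C$ depends on the coefficients in $K$ and on $\vev\phi/v$. It does
not depend on $\lambda_\alpha$, $M_\alpha$ or $\widetilde Y_\alpha$.

It remains to integrate out the heavy fields. The matter parity contained in
$\Z4^R$ prevents them from mixing with matter. They cannot contribute to a
tree--level two--point function of matter fields, so \eqref{eq:Kmatter} is
unchanged. The large mixing angle $\theta$ only affects the norm of the vector
\eqref{eq:null}, which is one positive number for each Higgs field. This proves
(C).

The bound \eqref{eq:Kmatter} translates into error bars. Let $g_f$ be the
smallest value of $|\ln(m_i/m_j)|$, $i\ne j$, among the masses in sector $f$,
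and let $2\delta<g_f$. We show in \Cref{app:observables} that the deviations
from the corresponding point of the seed obey
\begin{equation}\label{eq:errorbars}
 |\Delta\ln m_i|\le\delta\;,\qquad
 \bigl|\Delta|U_{ij}|\bigr|\le\delta\,
 \Bigl[\coth\Bigl(\frac{g_e}2-\delta\Bigr)
 +\coth\Bigl(\frac{g_\nu}2-\delta\Bigr)\Bigr]\;,
\end{equation}
where $U$ is the lepton mixing matrix. The same holds for quarks, with $g_u$ and
$g_d$.

\subsection{Radiative corrections}

The operator \eqref{eq:floor} does appear at one loop, but now with a calculable
coefficient. We take $\eps\to0$ at fixed $v$, use canonical fields, and
diagonalize the $M_\alpha$. For one Higgs type and one pair of species,
\begin{equation}\label{eq:Wcomp}
 \W=\sum_a\bigl[\Phi'^{\,T}\lambda_a\Phi\;\Sigma_a
 +\Sigma_a^c\,(M_a\Sigma_a+m_aH)\bigr]\;,\qquad M_a>0\;,
\end{equation}
where $a$ labels individual doublets. We define
\begin{equation}\label{eq:defs}
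 D(t)=1+\sum_a\frac{|m_a|^2}{M_a^2+t}\;,\quad
 n_a=\frac{-m_a}{M_a\sqrt{D(0)}}\;,\quad
 f_a(t)=\frac{M_a^2}{M_a^2+t}\sqrt{\frac{D(0)}{D(t)}}\;.
\end{equation}
The light Yukawa matrix is $y=\sum_ay_a$ with $y_a=\lambda_an_a$. As derived in
\Cref{app:loop}, matching at the scale $\mu$ changes the metric of $\Phi$ by
\begin{subequations}\label{eq:threshold}
\begin{align}
 \Delta Z_\Phi&=\frac{c_\Phi}{16\pi^2}\Bigl[
 \sum_{a,b}y_a^\dagger y_b\ln\frac{\mu_{ab}^2}{\mu^2}
 -\sum_a\lambda_a^\dagger\lambda_a\ln\frac{M_a^2}{\mu^2}\Bigr]\;,
 \label{eq:thresholdA}\\
 \ln\frac{\mu_{ab}^2}{\mu^2}&:=\int_0^\infty\frac{\mathrm dt}{t}
 \Bigl[f_a(t)f_b(t)-\frac{\mu^2}{\mu^2+t}\Bigr]\;,
\end{align}
\end{subequations}
where $c_\Phi=1$ for weak doublets and $c_\Phi=2$ for weak singlets.

The second sum in \eqref{eq:thresholdA} is invariant under
$G_\mathrm{traditional}$ and only changes the $Z_A$. The first contains no
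K\"ahler coefficient. If all $M_a$ lie between $M_-$ and $M_+$, then
\begin{equation}\label{eq:mubounds}
 \mathrm e^{-1}M_-^2\le\mu_{ab}^2\le M_+^2\,\exp\bigl(M_+^2/M_-^2-1\bigr)
\end{equation}
for any amount of mixing. For comparable masses the threshold is thus of order
$y^2/(16\pi^2)$.

For a common mass $M_a=M$, all $\mu_{ab}$ are equal to
\begin{equation}\label{eq:mustar}
 \mu_*=M\,(\cos\theta)^{\cot^2\theta}\;,\qquad
 \tan^2\theta=\sum_a|m_a|^2/M^2\;.
\end{equation}
The first sum becomes $y^\dagger y\,\ln(\mu_*^2/\mu^2)$, which is the ordinary
running of the low--energy theory. To one loop, the predictions of the seed then
hold at the scale $\mu_*$ without any correction. This is (D).

\section{Two examples}

\subsection{Feruglio's model at any \texorpdfstring{$\tan\beta$}{tan beta}}
\label{sec:A4}

We first compare directly with \cite{QE}. The model treated there does not fit
all current data (cf.~\cite{Holo}), and serves here as a benchmark. It contains
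a flavon $\varphi$ and is not a seed in our sense, but the mechanism applies with
a single triplet of messengers. The fields are listed in \Cref{tab:A4}.

\begin{table}[htb]
\centering
$\begin{array}{l*{10}{c}}
\toprule
 &(E_1^c,E_2^c,E_3^c)&L&H_d&H_u&\Sigma&\Sigma^c&\varphi&\sigma_\varphi&\chi&\sigma_\chi\\
\midrule
 A_4&(\rep1_0,\rep1_2,\rep1_1)&\rep3&\rep1_0&\rep1_0&\rep3&\rep3&\rep3&\rep1_0&\rep3&\rep1_0\\
 \Z2&+&+&-&+&+&+&-&-&+&+\\
 \Z4&0&0&0&1&0&0&0&0&2&2\\
 \Z4^R&1&1&0&0&0&2&0&0&0&0\\
\midrule
 \Gamma_3&\rep1_0&\rep1_0&\rep1_0&\rep1_0&\rep1_0&\rep1_0&\rep1_0&\rep1_0&\rep3&\rep1_0\\
 \text{weight}&1&-1&0&0&0&0&0&0&0&0\\
\bottomrule
\end{array}$
\caption{Completion of Feruglio's model, in the conventions of \cite{QE}. The
driving fields are given in \Cref{app:A4}.}
\label{tab:A4}
\end{table}

With $Y$ the triplet of modular forms of weight 2, the leading terms are
\begin{equation}
 \W=\sum_i\lambda_i\,(L\Sigma E_i^c)_{\rep1_0}+M\,(\Sigma^c\Sigma)_{\rep1_0}
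 +g\,(\Sigma^c\varphi)_{\rep1_0}H_d
 +\frac1{\Lambda^2}\bigl[(H_uL)\,\chi\,(H_uL)\,Y\bigr]_{\rep1_0}\;.
\end{equation}
\Cref{app:A4} yields $\vev\chi\propto\mathds1$ and
$\vev\varphi\propto(1,1,1)$ in the real basis, the same VEVs as in \cite{QE}.
The light Higgs field has a component $\Sigma\propto\vev\varphi$. Both mass
matrices are therefore those of \cite{QE}, except that now
\begin{equation}
 |y_i|=|\lambda_i|\sin\theta\;,\qquad\tan\theta=|g|\,\|\vev\varphi\|/M\;.
\end{equation}

The charged lepton couplings have weight zero, and the vacuum is exactly
invariant under the diagonal $T$ transformation. Their holomorphic matrix is
thus diagonal to all orders in the basis in which $T$ is diagonal. Owing to
$\Z2\times\Z4$, every correction to the VEVs, to the Weinberg operator or to the
lepton metrics needs two more flavons, and is of relative order $\eps^2$. There
is only one messenger mass, so \eqref{eq:mustar} applies without any tuning.

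The neutrino masses require $\Lambda\sim\eps\cdot6\cdot10^{14}\,$GeV. We may take
$\eps=10^{-3}$, which puts the new fields at about $6\cdot10^8\,$GeV. The unknown
terms in the metric are then of order $10^{-6}$. In \cite{QE} they are of order
$10^{-3}$ at small $\tan\beta$, and of order $0.25$ or more for $y_\tau=0.5$.

The largest effect quoted in \cite[Section~3.5]{QE} is
$\Delta\theta_{12}\simeq-0.05\,C_2\,(\eps_2/0.03)^2$, where
$\eps_2=\|\vev\varphi\|/\Lambda$ and $C_2$ is a K\"ahler coefficient. For
$\eps_2=10^{-3}$ the same operator gives
\begin{equation}
 \Delta\theta_{12}\simeq-6\cdot10^{-5}\,C_2\;,
\end{equation}
now at any $\tan\beta$ for which the $\lambda_i$ are perturbative.

We have not computed terms of order $\eps\lambda^2/(16\pi^2)$, nor two--loop
terms, through which the flavon metric first enters. For $\lambda_\tau^2=0.5$
and other couplings of order one, power counting suggests $3\cdot10^{-6}$ and
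$2\cdot10^{-5}$, respectively. These two numbers are estimates only.

\subsection{A model with six parameters}

The seesaw model of \cite{DLY} has $G=S_4'$, with $L\sim\rep3$, $N^c\sim\rep3$
and $E^c\sim\widehat{\rep2}\oplus\widehat{\rep1}'$. Its charged lepton, Dirac
and Majorana couplings have weights 3, 0 and 2. In our conventions this is a
seed with $(k_L,k_{N^c},k_{E^c})=(1,-1,-4)$. The model also imposes CP, which
the completion can preserve (see \Cref{app:general}). It needs $6+3+1=10$ pairs
of messenger doublets.

The best fit of \cite{DLY} has neutrino masses $(14.40,16.78,51.78)\,$meV and
$m_\mu/m_\tau=0.0588$. Thus $g_\nu\simeq0.153$ and $g_e\simeq2.83$. For
$\delta\le10^{-3}$, \Cref{eq:errorbars} gives
\begin{equation}
 \bigl|\Delta|U_{ij}|\bigr|\le15\,\delta\le15\,C\eps^2\;,
\end{equation}
which is $1.5\cdot10^{-5}\,C$ for $\eps=10^{-3}$. The electron mass, which is
small in this model because of a cancellation, changes only by a relative amount
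$\delta$. For comparable messenger masses and the value $\tan\beta=5$ used in
\cite{DLY}, the threshold \eqref{eq:threshold} is of order
$y_\tau^2/(16\pi^2)\sim2\cdot10^{-5}$. We have not repeated the fit. Whether the
data confirm or exclude the predictions of this model, the verdict on its
completion does not hinge on unknown kinetic terms.

\section{Summary and Outlook}

\subsection{Summary}

Every seed model can be embedded in a quasi--eclectic theory in which the
minimal K\"ahler potential is a consequence of symmetry. The embedding leaves
the form of the holomorphic couplings unchanged to all orders. The flavor
structure reaches the matter fields through the direction of the light Higgs
field, which is fixed by the superpotential alone. The unknown kinetic terms are
therefore of order $\eps^2$, however large the Yukawa couplings are.

The term $y^\dagger y$, which no symmetry can forbid, is generated at one loop
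and is calculable. With several messenger multiplets it depends on their masses
and couplings. With a common mass it only fixes the starting point of the
running.

\subsection{Outlook}

The general construction is not economical. It needs many singlets, and the
extra doublets spoil gauge coupling unification. They also bound $\eps$ from
below. With $n$ pairs of doublets, the one--loop running gives
\begin{equation}
 \alpha_2^{-1}(\Lambda)\simeq\alpha_2^{-1}(v)-\frac{1+n}{2\pi}\ln\frac1\eps\;.
\end{equation}
For $\alpha_2^{-1}(v)\simeq25$, the value $\eps=10^{-3}$ keeps
$\alpha_2^{-1}(\Lambda)\gtrsim4$ in every lepton model, where $n\le18$. The
largest quark and lepton models have $n=36$ and require $\eps\gtrsim0.03$. Even
then, an uncertainty of order $y_t^2$ is replaced by one of order $10^{-3}$.

We have not explained the ratio $v/\Lambda$, the value of $\tau$ or the choice
among the flavon vacua, and we have not included supersymmetry breaking. The
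numbers $Z_A$ remain free, so arguments that attribute hierarchies to the
prefactors in \eqref{eq:Kmin} are not protected. It would be interesting to see
whether string models, which often contain many singlets and vector--like
doublets, realize this mechanism.

\appendix
\section{Flavon VEV alignment}

\subsection{Arbitrary finite modular group}
\label{app:general}

Set all fields except the flavons to zero. By $\Z4^R$ and gauge invariance, each
term in $\W$ is either of the form $X\cdot F(\phi)$ or at least quadratic in the
vanishing fields. The conditions for a supersymmetric vacuum thus reduce to
$F(\phi)=0$. The singlet mass terms are $X\cdot J\,\delta\phi$, with the square
matrix $J=\partial F/\partial\phi$. All flavons and driving fields are massive
if $\det J\neq0$.

Since $X$ and $\phi$ have weight zero, $F$ is independent of $\tau$. It is
covariant under \eqref{eq:flavontrafo} and even in $\phi$. With $\phi=v\,u$,
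\begin{equation}
 F=v^2\bigl[F_0+F_2(u)+\eps^2F_4(u)+\dots\bigr]\;.
\end{equation}
Call a zero of $F$ \emph{good} if it is invariant under the diagonal group and
satisfies $\det J\ne0$ and $\det\chi_\alpha\neq0$ for all $\alpha$.

\paragraph{A good zero exists.}
Take \eqref{eq:Fref} and \eqref{eq:VEVref}. In the order $(\sigma,x,z,\chi)$ the
matrix $J$ is triangular. Its diagonal entries are $2v$, $2x_g-\sigma=\pm v$,
$2z_j-\sigma=\pm v$ and $v$, none of which vanishes.

\paragraph{Good zeros are stable.}
Perturb $F$ slightly by any covariant map. By the implicit function theorem
there is exactly one zero $u$ in a small ball around the original one. The
diagonal group acts unitarily and fixes the center of the ball, so it maps $u$
to a zero in the same ball. Hence it fixes $u$. The determinants stay nonzero by
continuity. Therefore a good zero of $F_0+F_2$ survives all higher--order terms
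if $\eps$ is small enough.

\paragraph{Good zeros are generic.}
The triples $(F_0,F_2,u)$ in which $u$ is a good zero of $F_0+F_2$ are defined
by polynomial equations and inequations. By Chevalley's theorem, their
projection to the complex vector space of covariant couplings $(F_0,F_2)$ is
constructible. That is, it is a finite union of sets, each Zariski open in an
irreducible subvariety. By the two previous steps the projection contains a
Euclidean open set, so one of these subvarieties is the whole space. A good zero
therefore exists for all couplings outside a proper algebraic subset.

\paragraph{CP.}
Suppose that the seed is invariant under $\tau\mapsto-\bar\tau$ and
$\Phi_A\mapsto\Phi_A^*$, in a basis with $\rho_A(g)^*=\rho_A(\pi(g))$. Here
$\pi$ is the automorphism of $G$ that inverts the generators $S$ and
$T$~\cite{gCP}. The map $Y(\tau)\mapsto Y(-\bar\tau)^*$ preserves $\M_\alpha$,
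so $\rho_\alpha$ has a basis of the same kind. Let CP act as
$x_g\mapsto x_{\pi(g)}^*$ and $z_j\mapsto z_{-j}^*$, correspondingly on their
driving fields, and by conjugation on all other fields.

Then \eqref{eq:Fref} is covariant and \eqref{eq:VEVref} is invariant for real
$v$. The uniqueness argument above shows that the vacuum preserves CP for all
nearby CP--invariant couplings. The couplings \eqref{eq:Yeff} then obey the
reality conditions of the seed, and the positive normalization factors do not
spoil them.

\subsection{The \texorpdfstring{$A_4$}{A4} example}
\label{app:A4}

We use driving fields in the representations $(\rep3,\rep3)$, $(\rep3,\rep1_0)$
and twice $(\rep1_0,\rep1_0)$ of $A_4\times\Gamma_3$. They have $R$ charge 2 and
weight zero, and are neutral under $\Z2\times\Z4$. We work in the real basis,
with indices modulo 3. After rescaling the driving fields, the general
renormalizable equations are
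\begin{subequations}
\begin{align}
 0&=\kappa_1\,\chi_{i+1,a+1}\chi_{i+2,a+2}
 +\kappa_2\,\chi_{i+1,a+2}\chi_{i+2,a+1}-\sigma_\chi\chi_{ia}\;,\\
 0&=\kappa_3\,\varphi_{i+1}\varphi_{i+2}
 +\kappa_4\,(\chi\chi^T)_{i+1,i+2}-\sigma_\varphi\varphi_i\;,\\
 0&=a_p\,\sigma_\chi^2+b_p\tr\chi\chi^T+c_p\,\sigma_\varphi^2
 +d_p\,\varphi^T\varphi-v_p^2\;,\qquad p=1,2\;.
\end{align}
\end{subequations}
The first two lines are solved by $\chi=(\sigma_\chi/\kappa_1)\,\mathds1$ and
$\varphi=(\sigma_\varphi/\kappa_3)\,(1,1,1)$. The third then becomes
\begin{equation}\label{eq:reduced}
 (a_p+3b_p/\kappa_1^2)\,\sigma_\chi^2+(c_p+3d_p/\kappa_3^2)\,\sigma_\varphi^2=v_p^2\;.
\end{equation}
Generically, this system is nonsingular and fixes $\sigma_\chi^2$ and
$\sigma_\varphi^2$ at nonzero values.

The Jacobian of the first two lines with respect to $(\chi,\varphi)$ is block
triangular. Its eigenvalues are $\sigma_\chi\cdot(1,-2,-2)$ on the diagonal
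entries of $\chi$, $\sigma_\chi(-1\pm\kappa_2/\kappa_1)$ on each pair
$(\chi_{ia},\chi_{ai})$ with $i\neq a$, and $\sigma_\varphi\cdot(1,-2,-2)$ on
$\varphi$. Its Schur complement in $J$ is the Jacobian of \eqref{eq:reduced}.
Hence $\det J\ne0$ for $\kappa_2\ne\pm\kappa_1$. By the stability argument above,
higher--order terms shift the VEVs by a relative amount $\Ord(\eps^2)$ and
preserve their invariance under the diagonal $T$.

\section{One--loop matching}
\label{app:loop}

For canonical chiral fields with field--dependent mass matrix $\W''$, the
one--loop K\"ahler potential is~\cite{GRU,Brignole}
\begin{equation}
 K^{(1)}=-\frac1{32\pi^2}\tr\Bigl[\W''^\dagger\W''
 \Bigl(\ln\frac{\W''^\dagger\W''}{\mu^2}-1\Bigr)\Bigr]\;.
\end{equation}
Gauge loops are flavor blind at this order, and the flavons and driving fields
have no renormalizable couplings to matter. It is therefore enough to consider
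\eqref{eq:Wcomp}.

In a background $\Phi$, the fields $(\Sigma^c,\Phi')$ and $(H,\Sigma)$ form
Dirac pairs, which gives a factor of 2. The squared mass matrix of $(H,\Sigma)$
is $\Omega+\delta\Omega$, where
\begin{equation}
 \Omega=\begin{pmatrix}m^\dagger m&m^\dagger M\\Mm&M^2\end{pmatrix}\;,\qquad
 \delta\Omega_{ab}=\Phi^\dagger\lambda_a^\dagger\lambda_b\Phi\;,
\end{equation}
and $M$ is the diagonal matrix of the $M_a$. The perturbation acts on $c_\Phi$
weak isospin components. The null eigenvalue of $\Omega$ is shifted to
$|y\Phi|^2+\Ord(\Phi^4)$. Its contribution is also present in the low--energy
theory and cancels in the matching. The heavy eigenvalues give
\begin{equation}\label{eq:DZ}
 \Phi^\dagger\Delta Z_\Phi\,\Phi=-\frac{c_\Phi}{16\pi^2}\tr(\delta\Omega\,\mathcal L)\;,
 \qquad
 \mathcal L=\int_0^\infty\mathrm dt\,
 \Bigl[\frac{\mathds1-P}{t+\mu^2}-\frac1{\Omega+t}+\frac Pt\Bigr]\;.
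\end{equation}
Here $P$ projects on the kernel of $\Omega$, and $P_{ab}=n_an_b^*$. The matrix
$\mathcal L$ equals $\ln(\Omega/\mu^2)$ on the heavy states and vanishes on the
light one.

The Schur complement of $M^2+t$ in $\Omega+t$ is
$t+m^\dagger m-m^\dagger M^2(M^2+t)^{-1}m=t\,D(t)$. Block inversion then yields
\begin{equation}
 \bigl[(\Omega+t)^{-1}\bigr]_{ab}=\frac{\delta_{ab}}{M_a^2+t}
 +\frac{n_an_b^*\,f_a(t)f_b(t)}{t}\;.
\end{equation}
It follows that
$\mathcal L_{ab}=\delta_{ab}\ln(M_a^2/\mu^2)-n_an_b^*\ln(\mu_{ab}^2/\mu^2)$.
Inserting this into \eqref{eq:DZ} gives \eqref{eq:threshold}.

To obtain \eqref{eq:mubounds}, let $w_\pm=M_\pm^2/(M_\pm^2+t)$. Term by term,
$w_-D(0)\le D(t)\le D(0)$. Therefore
$w_-^2\le f_af_b\le w_+^2\,(1+t/M_-^2)$. The bounds now follow from
\begin{equation}
 \int_0^\infty\frac{\mathrm dt}t\Bigl[w_\pm^2-\frac{\mu^2}{\mu^2+t}\Bigr]
 =\ln\frac{M_\pm^2}{\mu^2}-1\;,\qquad
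 \int_0^\infty\mathrm dt\;w_+^2=M_+^2\;.
\end{equation}

For a common mass $M$, let $M'=M/\cos\theta$. Then
\begin{equation}
 f_af_b=\frac{M^2M'^2}{(M^2+t)(M'^2+t)}\;,\qquad
 \ln\mu_*^2=\frac{M'^2\ln M^2-M^2\ln M'^2}{M'^2-M^2}\;,
\end{equation}
where the integral is done by partial fractions. Since
$M^2/(M'^2-M^2)=\cot^2\theta$, this is \eqref{eq:mustar}.

\section{From metrics to observables}
\label{app:observables}

Formulas to first order in $\Delta$ can be found in \cite{CFORS}. Here we derive
a finite bound by standard matrix perturbation theory. Canonical normalization
maps a mass matrix $m$ to $m(1)$, where
\begin{equation}
 m(s)=\mathrm e^{-sB}\,m\,\mathrm e^{-sA}\;,\qquad
 A=A^\dagger\;,\quad B=B^\dagger\;,\quad\|A\|,\|B\|\le\delta/2\;.
\end{equation}
The matrix $A$ acts on the weak doublets, and $B=A^T$ for light Majorana
neutrinos. Multiplication by a matrix increases each singular value by at most a
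factor equal to the norm of that matrix. Applying this to the map and to its
inverse gives $|\Delta\ln m_i|\le\delta$. Along the path, all logarithmic mass
gaps are thus at least $g_f-2\delta$.

Let $V(s)$ diagonalize $h=m^\dagger m$, with phases chosen such that
$V^\dagger\dot V$ has zero diagonal. From $\dot h=-Ah-hA-2m^\dagger Bm$ we find
$|\dot h_{ij}|\le\frac\delta2(m_i+m_j)^2$ in the mass basis. Hence, for $i\neq j$,
\begin{equation}
 |(V^\dagger\dot V)_{ij}|=\frac{|\dot h_{ij}|}{|m_i^2-m_j^2|}
 \le\frac\delta2\,\frac{m_i+m_j}{|m_i-m_j|}
 \le\frac\delta2\coth\Bigl(\frac{g_f}2-\delta\Bigr)\;.
\end{equation}
Each row and column has two such entries, so
$\|\dot V\|\le\delta\coth(g_f/2-\delta)$. Integrating over $s$ and using
$U=V_e^\dagger V_\nu$ gives \eqref{eq:errorbars}.

\end{document}
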